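\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\ep}{\epsilon}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Mn}{\mathcal{M}_n}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Ric}{Ric}

\title{Spectral pinching in positive Ricci curvature\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Bertrand says that, for a closed $n$-manifold with
$\Ric\ge(n-1)g$ and for $1\le k\le n+1$, the eigenvalue $\lambda_k$ is close
to $n$ exactly when some subset of the manifold is Gromov--Hausdorff close to
$\Sp^{k-1}$. We give a short proof from Bochner's formula, volume comparison
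and one application of the maximum principle. It covers the almost convexity
of the subset, shows that the subset can be the whole manifold when $k=n+1$,
and gives explicit rates.
\end{abstract}

\section*{Introduction}

Fix $n\ge2$ and let $\Mn$ be the class of closed connected Riemannian
$n$-manifolds $(M,g)$ with $\Ric\ge(n-1)g$. Write
$0<\lambda_1\le\lambda_2\le\cdots$ for the nonzero eigenvalues of the
Laplacian, repeated according to multiplicity. By the theorems of Myers and
Lichnerowicz, every member of $\Mn$ satisfies
\[
\diam M\le\pi,\qquad \lambda_1\ge n .
\]
The round sphere has diameter $\pi$ and $\lambda_1=\dots=\lambda_{n+1}=n$. The
pinching problem asks how much of its geometry survives when the first $k$
eigenvalues are only close to $n$. The two extreme values of $k$ were
understood first.

\begin{theo}[Cheng \cite{Cheng}, Croke \cite{Croke}]
In $\Mn$, the eigenvalue $\lambda_1$ is close to $n$ if and only if the
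diameter is close to $\pi$.
\end{theo}

\begin{theo}[Colding \cite{Colding}, Petersen \cite{Petersen}]
In $\Mn$, the eigenvalue $\lambda_{n+1}$ is close to $n$ if and only if the
Gromov--Hausdorff distance $d_{GH}(M,\Sp^n)$ is close to $0$.
\end{theo}

In such statements, each quantity is as close as we wish to its model value
once the other is close enough, uniformly in $\Mn$. A gap in \cite{Petersen}
was filled by Aubry \cite{Aubry} and by Bertrand \cite{Bertrand}. The latter
treated all values of $k$, by means of the following notion.

\begin{defi}
We say that $M$ has property $P_k(\eta)$ if it contains points
$x_1,y_1,\dots,x_k,y_k$ with $d(x_i,y_i)>\pi-\eta$ for all $i$ and
$|d(x_i,x_j)-\pi/2|<\eta$ for all $i\ne j$.
\end{defi}

Bertrand's theorem is the equivalence of three conditions: $\lambda_k$ is close
to $n$; $P_k(\eta)$ holds with $\eta$ close to $0$; some subset of $M$ is
Gromov--Hausdorff close to $\Sp^{k-1}$. We prove it, with its complements, in
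the following effective form. Subsets of $M$ carry the restriction of the
distance $d$, and $\Sp^{k-1}$ carries the distance
$d_\Sp(v,v')=\arccos\langle v,v'\rangle$.

\begin{theo}\label{main}
There are positive constants $C$ and $\ep_0$, depending only on $n$, such that
the following holds for $M\in\Mn$, $1\le k\le n+1$ and $0<\ep\le\ep_0$.
\begin{enumerate}
\item[(a)] If $M$ has property $P_k(\ep)$, then $\lambda_k\le n+C\ep$.
\item[(b)] If $\lambda_k\le n+\ep$, then some $A\subset M$ satisfies
$d_{GH}(A,\Sp^{k-1})\le C\ep^{\frac1{4n(n+1)}}$. For $k=n+1$ one can take
$A=M$.
\item[(c)] If some $A\subset M$ satisfies $d_{GH}(A,\Sp^{k-1})<\ep$, then $M$
has property $P_k(2\ep)$. If $k\ge2$, then $A$ is moreover almost convex: any
$x,y\in A$ are joined by a path of length at most $d(x,y)+6\sqrt\ep$ which
stays within distance $3\sqrt\ep$ of $A$.
\end{enumerate}
\end{theo}

The difficulty lies in (b). The proof in \cite{Bertrand} starts from a sup-norm
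estimate obtained by Moser iteration. It then uses the segment inequality of
Cheeger and Colding \cite{CC} to find geodesics along which eigenfunctions
almost solve $u''+u=0$. It also needs a gradient estimate of Li and Yau, an
excess estimate of Grove and Petersen, and an induction on $k$.

Other approaches are known, several of which prove more in other directions.
For $k=n+1$, Aubry \cite{Aubry} combines Moser iteration and Petersen's
estimates with a degree computation, and obtains the exponent
$1/(384(n+1)^3)$. Yang and Zhang \cite{YZ} use Colding's integral estimates
along geodesics. Aino \cite{Aino} works under a weaker curvature bound, again
with the segment inequality. Honda \cite{Honda} describes the whole of $M$
under $P_k(\eta)$, by extending the Cheeger--Colding suspension theorem. One
can also argue by compactness from Ketterer's rigidity theorem for RCD spaces
\cite{Ketterer}, or start from the quantitative Obata theorem of Cavalletti,
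Mondino and Semola \cite{CMS}, which rests on localization by optimal transport.

Our proof uses none of these tools. Let $f$ be a combination of the first $k$
eigenfunctions, scaled so that $\max(f^2+|\nabla f|^2)=1$. The maximum
principle shows that $f$ almost reaches the value $1$ at some point $p$. Since
$\arccos f$ is $1$-Lipschitz, $f$ then lies above $\cos d(p,\cdot)$, up to a
small error. But $f$ has mean zero, while $\cos d(p,\cdot)$ has nonnegative
mean. So the two functions almost coincide. As $f$ runs through all
combinations, the points $p$ trace out the required sphere.

Several ingredients are borrowed. Applying the maximum principle to
$|\nabla f|^2$ plus a function of $f$, and then reading distances from the
gradient bound, is the method of Li and Yau \cite{LY}. Kr\"oger \cite{Kroger}
and Bakry and Qian \cite{BQ} developed it into comparison theorems for the
gradient and the maximum of an eigenfunction; see also \cite{Ketterer}. The
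map $F/|F|$ below and the use of the whole span of the eigenfunctions appear in
\cite{Petersen,Aubry,Bertrand,Aino}. Bertrand proved
the closeness to $\cos d(p,\cdot)$ for a single eigenfunction, and
\cite{Aino,CMS} contain versions for more general functions. What we have not
found in the literature is the short route to this closeness through
Lemma~\ref{max} and Proposition~\ref{cos}.

Section~1 contains three standard lemmas. Part (a) is proved in Section~2.
Section~3 compares combinations of eigenfunctions with cosines of distance
functions, and Section~4 deduces (b) and (c).

\section{Preliminary results}

Throughout, $M\in\Mn$ and $1\le k\le n+1$. The letter $C$ stands for positive
constants depending only on $n$, and ``small'' means smaller than a positive
constant depending only on $n$. Integrals over $M$ are taken for the
probability measure $\mu=\vol/\vol M$. Our sign convention is
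$\Delta=\operatorname{div}\nabla$. We put
\[
c_p=\cos d(p,\cdot),\qquad N(f)=\max_M\sqrt{f^2+|\nabla f|^2}.
\]
The function $c_p$ is $1$-Lipschitz, and $N$ is a norm on $C^\infty(M)$.

Besides the bounds of Myers and Lichnerowicz and the min-max principle, we use
the following textbook facts \cite{GHL}.
\begin{itemize}
\item \emph{Bochner's inequality}:
$\frac12\Delta|\nabla f|^2\ge\frac1n(\Delta f)^2
+\langle\nabla f,\nabla\Delta f\rangle+(n-1)|\nabla f|^2$.
\item \emph{Bishop's inequality}: in polar coordinates at a point, the volume
element is $j(t,\xi)\sin^{n-1}t\,dt\,d\xi$, where $j\ge0$ is nonincreasing in
$t$ up to the cut distance $\ell(\xi)\le\pi$.
\item \emph{The Bishop--Gromov inequality}, in the weak form
$\mu(B(x,r))\ge(r/\pi)^n$ for $0<r\le\pi$.
\end{itemize}
We also use the elementary inequality
\begin{equation}\label{trig}
|\cos a-\cos b|\ge2\sin^2\frac{a-b}2\ge\frac2{\pi^2}(a-b)^2
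\qquad(a,b\in[0,\pi]).
\end{equation}

The first lemma passes from means to uniform bounds. The same argument is used
in \cite{Aubry,Bertrand}.

\begin{lem}\label{sup}
If $u\ge0$ is $L$-Lipschitz and $\int u\le t$ with $0<t\le1$, then
$\max u\le(L+\pi^n)\,t^{\frac1{n+1}}$.
\end{lem}

\begin{proof}
Let $r=t^{1/(n+1)}$. Integrating over the ball of radius $r$ about a maximum
point of $u$ gives $t\ge(\max u-Lr)(r/\pi)^n$.
\end{proof}

The second is a form of the Laplacian comparison $\Delta c_p+nc_p\ge0$. For
Lipschitz functions $u,\varphi$, set
\[
q(u,\varphi)=\int\bigl(\langle\nabla u,\nabla\varphi\rangle-nu\varphi\bigr).
\]

\begin{lem}\label{lap}
For every $p\in M$ and every Lipschitz function $\varphi$,
\[
\int c_p\ge0,\qquad
|q(c_p,\varphi)|\le n\|\varphi\|_\infty\int c_p,\qquad
\Bigl|(n+1)\int c_p^2-1\Bigr|\le n\int c_p .
\]
\end{lem}

\begin{proof}
Let $\psi\ge0$ be Lipschitz. In polar coordinates at $p$,
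\[
q(c_p,\psi)=-\frac1{\vol M}\int_{\Sp^{n-1}}\int_0^{\ell(\xi)}
\partial_t(\psi\sin^nt)\,j\,dt\,d\xi .
\]
The function $\psi\sin^nt$ is nonnegative and vanishes at $t=0$, while $j\ge0$
and $\partial_tj\le0$. An integration by parts in $t$ therefore gives
$q(c_p,\psi)\le0$. Since $q(c_p,1)=-n\int c_p$, the choices $\psi=1$ and
$\psi=\|\varphi\|_\infty\pm\varphi$ give the first two inequalities. The third
is the case $\varphi=c_p$ of the second, because $|\nabla c_p|^2=1-c_p^2$
almost everywhere.
\end{proof}

The last is a scalar version of the Bochner computation in \cite[\S2]{Aubry}.

\begin{lem}\label{boch}
If $f$ is smooth and $h=\Delta f+nf$, then
$\Delta(f^2+|\nabla f|^2)\ge-2N(f)N(h)$.
\end{lem}

\begin{proof}
Adding $\frac12\Delta f^2=f\Delta f+|\nabla f|^2$ to Bochner's inequality gives
\[
\tfrac12\Delta(f^2+|\nabla f|^2)
\ge\tfrac1n h\Delta f+\langle\nabla f,\nabla h\rangle
=\tfrac1nh^2-fh+\langle\nabla f,\nabla h\rangle .
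\]
Drop $\frac1nh^2$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Manifolds with property $P_k(\eta)$}

This section proves part (a) of Theorem~\ref{main}.

\begin{theo}\label{upper}
If $M$ has property $P_k(\eta)$ with $\eta\le\frac1{4k}$, then
$\lambda_k\le n+C\eta$.
\end{theo}

The test functions are the $c_{x_i}$, as in \cite{Bertrand,YZ}, and we borrow
from \cite{Bertrand} the idea of checking their independence at the points
$x_j$. Lemma~\ref{lap} lets us use them directly, with no smoothing or
spectral projection.

\begin{proof}
The triangle inequality gives $d(x_i,\cdot)\ge\pi-d(y_i,\cdot)-\eta$, so
$c_{x_i}+c_{y_i}\le\eta$ on $M$. Both functions have nonnegative mean, hence
\[
0\le\int c_{x_i}\le\eta .
\]
Let $u=\sum_ia_ic_{x_i}$ with $\max_i|a_i|=|a_j|=1$. Put $\bar u=\int u$ and
$u_0=u-\bar u$. Then $\|u\|_\infty\le k$ and $|\bar u|\le k\eta$, so
Lemma~\ref{lap} gives
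\[
\int|\nabla u_0|^2-n\int u_0^2=q(u,u)+n\bar u^2\le nk^2(\eta+\eta^2).
\]
On the other hand, $|c_{x_i}(x_j)|<\eta$ for $i\ne j$, so
$|u_0(x_j)|\ge1-(2k-1)\eta>\frac12$. Since $|u_0|$ is $k$-Lipschitz,
Lemma~\ref{sup} forces $\int|u_0|\ge1/C$, and thus $\int u_0^2\ge1/C^2$.

It follows that the functions $c_{x_i}-\int c_{x_i}$ span a $k$-dimensional
space of functions of mean zero, on which the Rayleigh quotient is at most
$n+C\eta$. The min-max principle concludes the proof.
\end{proof}

\section{Eigenvalues close to $n$}

Choose $L^2$-orthogonal functions $f_1,\dots,f_k$ with
$\Delta f_i=-\lambda_if_i$ and $\int f_i^2=\frac1{n+1}$. Put
\[
F=(f_1,\dots,f_k),\qquad f_v=\langle F,v\rangle\quad(v\in\mathbb R^k),\qquad
K=\max_{|v|=1}N(f_v).
\]
For each $v\in\Sp^{k-1}$, choose a point $p_v$ at which $f_v$ is maximal. Our
goal in this section is the following estimate.

\begin{theo}\label{span}
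If $\lambda_k\le n+\ep$ with $\ep>0$ small, then
$1\le K\le1+C\ep^{\frac1{2n}}$ and
\[
\|f_v-c_{p_v}\|_\infty\le C\ep^{\frac1{2n(n+1)}}
\qquad\text{for all }v\in\Sp^{k-1}.
\]
\end{theo}

\subsection{Approximate eigenfunctions}

The functions $f_v$ need not be eigenfunctions, so we study approximate
solutions of $\Delta f+nf=0$.

\begin{lem}\label{max}
Let $f$ be smooth, with $N(f)=1$ and $N(\Delta f+nf)\le\ep\le\frac12$. Then
\[
1-\max f\le2(8\ep)^{1/n}.
\]
\end{lem}

\begin{proof}
Put $h=\Delta f+nf$, $w=1-f$ and $s=\min w$. We may assume $s>0$, so that
$0<s\le w\le2$. Let $x$ be a maximum point of
\[
G=f^2+|\nabla f|^2+\tfrac12s^nw^{1-n}.
\]
Since $N(f)=1$, we have $G(x)\ge1$. Also $s^nw^{1-n}\le w$. Hence, at $x$,
\[
|\nabla f|^2\ge1-f^2-\tfrac12w=w\bigl(f+\tfrac12\bigr).
\]
As $\Delta f=h-nf$ and $|h|\le\frac12$, we get at the same point
\[
\Delta(w^{1-n})=\frac{n-1}{w^n}\Bigl(\Delta f+\frac{n|\nabla f|^2}{w}\Bigr)
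\ge\frac{n-1}{w^n}\Bigl(h+\frac n2\Bigr)\ge\frac1{2^{n+1}} .
\]
With Lemma~\ref{boch}, this gives
$0\ge\Delta G(x)\ge-2\ep+\frac14(s/2)^n$, which is the claim.
\end{proof}

\begin{prop}\label{cos}
Let $f$ be smooth, with $\int f=0$, $N(f)=1$ and $N(\Delta f+nf)\le\ep$, where
$\ep>0$ is small. If $p$ is a maximum point of $f$, then
\[
\|f-c_p\|_\infty\le C\ep^{\frac1{2n(n+1)}},\qquad
\Bigl|(n+1)\int f^2-1\Bigr|\le C\ep^{\frac1{2n}} .
\]
\end{prop}

\begin{proof}
Since $|\nabla f|^2\le1-f^2$, the smooth function $\arccos(tf)$ has gradient of
norm at most $1$ for $0<t<1$. Letting $t\to1$ shows that $\arccos f$ is
$1$-Lipschitz. By Lemma~\ref{max} and \eqref{trig},
$\arccos f(p)\le\alpha:=C\ep^{1/(2n)}$. Thus $\arccos f\le d(p,\cdot)+\alpha$.
The cosine is decreasing and $1$-Lipschitz on $[0,\pi]$, so
\[
u:=f-c_p+\alpha\ge0 .
\]
Now $\int u=\alpha-\int c_p$, and $\int c_p\ge0$ by Lemma~\ref{lap}. Therefore
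\[
\int u\le\alpha\qquad\text{and}\qquad\int c_p\le\alpha .
\]
The function $u$ is $2$-Lipschitz, so Lemma~\ref{sup} gives
$0\le u\le C\alpha^{1/(n+1)}$. This proves the first estimate. For the second,
note that $|\int f^2-\int c_p^2|\le2\int|u-\alpha|\le4\alpha$, while
$|(n+1)\int c_p^2-1|\le n\alpha$ by Lemma~\ref{lap}.
\end{proof}

\subsection{Proof of Theorem \ref{span}}

Let $|v|=1$. Then $\int f_v=0$ and $(n+1)\int f_v^2=1$. Since $\lambda_i\ge n$,
\[
N(f_v)^2\ge\int\bigl(f_v^2+|\nabla f_v|^2\bigr)
=\sum_iv_i^2\,\frac{1+\lambda_i}{n+1}\ge1 .
\]
Moreover $\Delta f_v+nf_v=f_{v'}$ with $v'_i=(n-\lambda_i)v_i$. As
$|v'|\le\ep$, we obtain
\begin{equation}\label{defect}
N(\Delta f_v+nf_v)\le\ep K .
\end{equation}

First take $v$ with $N(f_v)=K$. (The iteration in \cite{Aubry} likewise works
with suprema over the span.) By \eqref{defect}, Proposition~\ref{cos} applies
to $f_v/K$. Its second estimate reads $|K^{-2}-1|\le C\ep^{1/(2n)}$, so
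$K\le1+C\ep^{1/(2n)}\le2$.

Now let $v$ be any unit vector. By \eqref{defect} again, the proposition
applies to $f=f_v/N(f_v)$, with $2\ep$ in place of $\ep$. Its first estimate
completes the proof, because $\|f_v-f\|_\infty\le N(f_v)-1\le K-1$. \qed

\section{Gromov--Hausdorff closeness}

We keep the notation of Section~3. Following \cite{Bertrand}, put
\[
A^\eta=\bigl\{x\in M:\ \bigl||F(x)|^2-1\bigr|<\eta\bigr\},\qquad \Phi=F/|F| .
\]
The map $\Phi$ is defined on $A^\eta$ for $\eta\le1$. Part (b) of
Theorem~\ref{main} is contained in the next statement.

\begin{theo}\label{gh}
There is $C_0=C_0(n)$ with the following property. Suppose
$\lambda_k\le n+\ep$ with $\ep>0$ small, and let
$\eta=C_0\ep^{\frac1{2n(n+1)}}$. Then the image of
$\Phi:A^\eta\to\Sp^{k-1}$ is $\pi\sqrt\eta$-dense, and $\Phi$ changes distances
by at most $2\pi\sqrt\eta$. In particular
$d_{GH}(A^\eta,\Sp^{k-1})\le2\pi\sqrt\eta$. If $k=n+1$, then $A^\eta=M$.
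\end{theo}

Recall that a correspondence between metric spaces $X$ and $Y$ is a subset of
$X\times Y$ which projects onto both factors. Its distortion is the supremum of
$|d_X(x,x')-d_Y(y,y')|$ over its elements $(x,y)$ and $(x',y')$. The distance
$d_{GH}(X,Y)$ is half the infimum of these distortions
\cite[Theorem 7.3.25]{BBI}.

\subsection{Proof of Theorem \ref{gh}}

Let $\delta=C\ep^{1/(2n(n+1))}\le1$ be the bound in Theorem~\ref{span}, and
take $C_0$ large enough that $\eta\ge4\delta$. For $\ep$ small we have
$\eta\le1$. Since $|F|=\max_{|v|=1}f_v$, that theorem gives $|F|\le1+\delta$
on $M$ and $|F(p_v)|\ge f_v(p_v)\ge1-\delta$. Hence $p_v\in A^\eta$ for every
$v\in\Sp^{k-1}$.

If $y\in A^\eta$, then $|F(y)-\Phi(y)|=\bigl||F(y)|-1\bigr|<\eta$, so
\[
|\cos d(p_v,y)-\langle v,\Phi(y)\rangle|\le\delta+\eta\le2\eta .
\]
By \eqref{trig}, with $r=\pi\sqrt\eta$,
\begin{equation}\label{key}
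|d(p_v,y)-d_\Sp(v,\Phi(y))|\le r
\qquad(v\in\Sp^{k-1},\ y\in A^\eta).
\end{equation}
Taking $y=p_v$ gives $d_\Sp(v,\Phi(p_v))\le r$, which is the density of the
image. For $x\in A^\eta$, taking $v=\Phi(x)$ and $y=x$ gives
$d(p_{\Phi(x)},x)\le r$. Hence \eqref{key} with $v=\Phi(x)$ yields
\[
|d(x,y)-d_\Sp(\Phi(x),\Phi(y))|\le2r\qquad(x,y\in A^\eta).
\]
The pairs $(x,v)$ with $d_\Sp(\Phi(x),v)\le r$ thus form a correspondence of
distortion at most $4r$, and $d_{GH}(A^\eta,\Sp^{k-1})\le2r$.

By the definition of $K$, we have $|F|\le K\le2$ and $F$ is $K$-Lipschitz. So
\begin{equation}\label{lip}
|F|^2\text{ is $8$-Lipschitz.}
\end{equation}
If $k=n+1$, then $\int|F|^2=1$. The nonnegative function $K^2-|F|^2$ then has
mean $K^2-1\le C\ep^{1/(2n)}$, so it is at most $C\ep^{1/(2n(n+1))}$ by
Lemma~\ref{sup}. Therefore $\bigl||F|^2-1\bigr|\le C\ep^{1/(2n(n+1))}$ on $M$,
and $A^\eta=M$ if $C_0$ is large enough. \qed

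\subsection{Property $P_k$ and almost convexity}

The remaining part (c) of Theorem~\ref{main} is purely metric.

\begin{prop}\label{convex}
Let $A\subset M$ satisfy $d_{GH}(A,\Sp^{k-1})<\rho\le1$. Then $M$ has property
$P_k(2\rho)$. If $k\ge2$, any $x,y\in A$ are joined by a path of length at most
$d(x,y)+6\sqrt\rho$ which stays within distance $3\sqrt\rho$ of $A$.
\end{prop}

\begin{proof}
Fix a correspondence between $A$ and $\Sp^{k-1}$ of distortion less than
$2\rho$. If $(e_i)$ is the standard basis of $\mathbb R^k$, points $x_i$ and
$y_i$ corresponding to $e_i$ and $-e_i$ give $P_k(2\rho)$.

Let $k\ge2$, and let $x,y$ correspond to $v,v'$. Divide a shortest arc from $v$
to $v'$ into $m=\lceil\rho^{-1/2}\rceil\le2\rho^{-1/2}$ equal parts. Choose
points $x=z_0,z_1,\dots,z_m=y$ of $A$ corresponding to the division points.
Then
\[
d(z_{i-1},z_i)\le\frac{d_\Sp(v,v')}m+2\rho\le6\sqrt\rho .
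\]
Join consecutive points by minimizing geodesics of $M$. The resulting path
stays within $3\sqrt\rho$ of $A$, and its length is at most
$d_\Sp(v,v')+2m\rho\le d(x,y)+2\rho+4\sqrt\rho$.
\end{proof}

This completes the proof of Theorem~\ref{main}. In \cite{Bertrand}, almost
convexity is stated for $k\ge2$ in terms of the intrinsic distance of a
slightly larger set $A^{\eta'}$. That form follows at once.

\begin{cor}
In Theorem~\ref{gh}, suppose $k\ge2$. There is $\eta'$ with
$\eta\le\eta'\le C\eta^{1/4}$ such that the intrinsic distance of the open set
$A^{\eta'}$ satisfies
\[
d_{A^{\eta'}}(x,y)\le d(x,y)+C\eta^{1/4}\qquad\text{for all }x,y\in A^\eta .
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{convex} to $A^\eta$ with $\rho=7\sqrt\eta$. By
\eqref{lip}, the path it provides lies in $A^{\eta'}$ for
$\eta'=\eta+24\sqrt\rho$.
\end{proof}

\end{document}
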